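\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\leg}[1]{\left(\tfrac{#1}{5}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
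\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Elliptic genera of rational superconformal field theories]{Which modular forms are elliptic genera of rational superconformal field theories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stolz--Teichner conjecture predicts that the elliptic genera of two-dimensional supersymmetric field theories are the modular forms that come from topological modular forms. Pei recently realized the smallest permitted multiple of each positive power of $\Delta$ by a holomorphic theory. We prove that every permitted modular form, in every weight, is realized by a rational $(0,1)$ superconformal field theory with a unique vacuum. This answers, modulo torsion, a question of Albert, Kaidi and Lin, and it answers a question of Gaiotto and Johnson-Freyd about theta functions. Our theories are orbifolds of free fermions by finite solvable groups, built from an analogue at the prime 5 of the triality of the monster vertex algebra.
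\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose we are handed a modular form with integer coefficients, and are asked for a supersymmetric conformal field theory that has it as elliptic genus. The conjecture of Stolz and Teichner \cite{ST11} tells us when to give up: the form should come from the ring $\pi_*\TMF$ of topological modular forms, so $24\Delta$ and $\Delta^{24}$ are reasonable requests, while $\Delta$ and $E_6$ are not. It gives no instructions for the reasonable requests. We might try to realize a basis and take direct sums, but a direct sum has one vacuum for each summand, so it is really a list of theories. For a single theory, there is an evident way to multiply elliptic genera, and no evident way to add them.

In this paper, we show that every reasonable request can be met. Our main result, Theorem \ref{thm:main}, is that \emph{every modular form in the image of $\pi_*\TMF$ is the Witten genus of a rational $(0,1)$ superconformal field theory with a unique vacuum.}

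Albert, Kaidi and Lin \cite[Section 1.1]{AKL22} asked whether every class in $\pi_*\TMF$ is realized by a conformal theory, and whether that theory can be taken indecomposable. They noted that some of the simplest classes had no known conformal realization. The map from $\pi_*\TMF$ to modular forms has torsion kernel, so our theorem answers both questions modulo torsion. A special case had been posed by Gaiotto and Johnson-Freyd \cite{GJF18}, who asked for $(0,1)$ theories realizing the theta functions of even unimodular lattices; see Corollary \ref{cor:theta}. We do not treat torsion classes, and we do not prove the converse prediction that no other modular forms occur.

The closest earlier work concerns multiples of $\Delta^k$. Gaiotto and Johnson-Freyd realized $\frac{24}{\gcd(k,24)}\Delta^k$ by holomorphic theories for $1 \leq k \leq 5$, and Pei \cite{P26} did so for all $k \geq 1$ by a computer-aided search among ternary codes. A decomposable realization of $\Delta^{24}$ appears in \cite{AKL22}, and orbifolds motivated by the same class are studied in \cite{AOT26}. Our theories have both left and right movers, so our theorem does not contain Pei's, and we do not use it. Without conformal invariance, there are physical realizations of classes of small degree \cite{GPPV18}, and Devalapurkar's theorem \cite{D19} supplies target manifolds for sigma models.

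Our starting point is the mechanism behind Carnahan's proof \cite{C22} that the automorphism group of the monster vertex algebra is finite and simple. There, one takes the orbifold by a diagonal 4-group coming from $PSL_2(\bC)$, and its octahedral normalizer survives to permute the three twisted sectors transitively. This is the case $p=2$ of a subgroup $\bF_p^2 \rtimes SL_2(\bF_p)$ of $PSL_p(\bC)$, and we use the case $p=5$. The group $\bF_5^2$ fixes no nonzero vector in the Lie algebra, which removes the zero modes of the corresponding 24 free fermions. A binary tetrahedral group in the normalizer permutes the 24 twisted sectors simply transitively, so a further orbifold divides the genus by 24. We obtain theories of genus $-1$, and switches whose genus is $0$ or $-1$ according to a parameter. From these switches we assemble an addition operation.

Several other ideas are borrowed. Dividing an index by a freely acting symmetry is the method of \cite{GJF18}, and combining coprime indices is the method of \cite{AKL22}, who attribute it to Gaiotto. The supersymmetries of 24 free fermions are studied in \cite{HPPV20}. We also use discrete torsion \cite{V86}, the covering space description of permutation orbifolds \cite{DMVV97, Ba98}, the decomposition of orbifolds by groups that do not act faithfully \cite{HHPSA07}, and the removal of an anomaly by a group extension \cite{WWW18, T20}. We prove the forms of these that we need.

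\section{Modular forms}

\subsection{The permitted forms}

We write $q = e^{2\pi i\tau}$, $\eta$ for Dedekind's function, $\Delta = \eta^{24}$, and $E_4, E_6$ for the Eisenstein series with constant term 1. There is a natural homomorphism from $\pi_\nu\TMF$ to weakly holomorphic modular forms of weight $\nu/2$, and we call a form \textbf{permitted} if it lies in the image. There are no nonzero forms unless $4 \mid \nu$, which we assume from now on. The only fact about $\TMF$ that we use is the following description, obtained from the connective case by inverting $\Delta^{24}$.

\begin{thm} \label{thm:image} (\cite[Proposition 4.6]{H02}, \cite{BR21})
The permitted forms of weight $\nu/2$ have a $\bZ$-basis consisting of the forms $a_{i,j,k}E_4^iE_6^j\Delta^k$ with $i \geq 0$, $j \in \{0,1\}$, $k \in \bZ$ and $8i+12j+24k = \nu$, where
\[ a_{i,j,k} = \begin{cases} 24/\gcd(k,24) & i=j=0, \\ 2 & j = 1, \\ 1 & \text{otherwise.} \end{cases} \]
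\end{thm}

We set $\gamma_2 = E_4/\eta^8$ and $\gamma_3 = E_6/\eta^{12}$, so that $E_4^iE_6^j\Delta^k = \eta^\nu\gamma_2^i\gamma_3^j$.

\subsection{Kronecker's limit formula}

For real $x,y$, let
\[ \vartheta(x,y) = \eta(\tau)^{-1}\sum_{v \in \bZ+\frac12} (-1)^{v-\frac12} e^{2\pi i y(v+x)} q^{(v+x)^2/2}. \]
This vanishes if $x,y \in \bZ$. Given a lattice $\Lambda \subset \bC$ and a nontrivial character $\chi$ of $\Lambda$ of finite order, we define $\kappa(\Lambda,\chi) > 0$ by analytic continuation:
\[ -2\pi\log\kappa(\Lambda,\chi) = \vol(\bC/\Lambda)\sum_{\lambda \in \Lambda\setminus 0} \chi(\lambda)|\lambda|^{-2s}\Big|_{s=1}. \]
We set $\kappa(\Lambda,1) = 0$. Kronecker's second limit formula \cite[Chapter 20]{L87} says that
\begin{equation} \label{eq:kronecker}
|\vartheta(x,y)| = \kappa(\bZ+\bZ\tau,\chi), \qquad \text{where } \chi(-1) = e^{2\pi i x},\ \chi(\tau) = e^{2\pi i y}.
\end{equation}
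If $V$ is a real representation of $\Lambda$ with finite image, we let $\kappa(\Lambda,V)$ be the product of $\kappa(\Lambda,\chi)$ over the characters in $V \otimes \bC$, with multiplicity.

\begin{lem} \label{lem:kappa}
\begin{enumerate}
\item If $\Lambda' \subset \Lambda$ has finite index, then $\kappa(\Lambda,\Ind_{\Lambda'}^\Lambda V) = \kappa(\Lambda',V)$.
\item The product of $\kappa(\Lambda,\chi)$ over the 24 nontrivial characters of $\Lambda/5\Lambda$ is $5$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum of the characters of $\Lambda$ extending a character $\chi'$ of $\Lambda'$ is $[\Lambda:\Lambda']\chi'$ on $\Lambda'$, and zero elsewhere. Summing the defining series gives the first claim when $V$ has no fixed vector, and otherwise both sides vanish. For the second claim, the sum of the 24 series is $(25^{1-s}-1)\vol(\bC/\Lambda)\sum_{\lambda\neq0}|\lambda|^{-2s}$. The function $\vol(\bC/\Lambda)\sum_{\lambda\neq0}|\lambda|^{-2s}$ has a simple pole with residue $\pi$ at $s=1$, so the value there is $-2\pi\log 5$.
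\end{proof}

Throughout the paper, we identify a commuting pair $(g,h)$ in a group $G$ with the homomorphism $\phi$ from $\Lambda = \bZ+\bZ\tau$ to $G$ that takes the basis $(-1,\tau)$ to $(g,h)$. For a 2-cochain $\psi$ on $G$ we write $\psi[\phi] = \psi(g,h)/\psi(h,g)$, or $\psi(g,h)-\psi(h,g)$ if the coefficients are additive. When $\psi$ is a cocycle, this is the value of $\phi^*\psi$ on the fundamental class of the torus $\bC/\Lambda$, oriented by this basis.

\section{Vertex algebraic ingredients}

\subsection{Basic definitions}

A vertex operator algebra is \textbf{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. Its modules then form a modular tensor category \cite{Hu08}. A full conformal field theory is described by a commutative algebra in the product of the left and right module categories \cite{K07}, and we use the version of this description that allows fermions. We refer to \cite{DMNO13} for \'etale algebras and their local modules.

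\begin{defn} \label{defn:theory}
A \textbf{rational $(0,1)$ superconformal field theory with a unique vacuum}, or \textbf{theory} for short, consists of:
\begin{enumerate}
\item A strongly rational vertex operator algebra $U$ of central charge $c_L$.
\item A simple $N=1$ vertex operator superalgebra $N = N_{\bar0}\oplus N_{\bar1}$ of central charge $c_R$, with $N_{\bar0}$ strongly rational.
\item A connected \'etale algebra $\cA$ with trivial twist in $\Rep U \boxtimes (\Rep N_{\bar0})^{\rev}$, having exactly four simple local modules, of the form $\cA$, $\cA\otimes N_{\bar1}$, $R_+$, and $R_- = R_+\otimes N_{\bar1}$.
\end{enumerate}
We require that all irreducible modules of $U$ and $N_{\bar0}$ other than the vacuum modules have positive lowest weight. The \textbf{degree} of the theory is $\nu = 2(c_R-c_L)$, its \textbf{elliptic genus} is
\[ Z = (\Tr_{R_+} - \Tr_{R_-})\, q^{L_0-c_L/24}\bar q^{\bar L_0-c_R/24}, \]
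and its \textbf{Witten genus} is $\eta^\nu Z$.
\end{defn}

Here $\cA\oplus(\cA\otimes N_{\bar1})$ is the Neveu--Schwarz sector and $R_+\oplus R_-$ is the Ramond sector. Since $\cA$ is connected, the space of Neveu--Schwarz states of weight $(0,0)$ is one dimensional. The zero mode of the supercurrent makes $Z$ independent of $\bar q$.

\subsection{Free fermions and their twisted modules}

Let $n$ be a positive even integer. The superalgebra of $2n$ free fermions is the lattice superalgebra $V_{\bZ^n}$, and its even part is $W = V_{D_n}$. The cosets of $D_n$ in its dual are $[0] = D_n$, $[f] = \bZ^n\setminus D_n$, and
\[ [\pm] = \{ v \in (\bZ+\tfrac12)^n \mid \sgn(v) = \pm1 \}, \qquad \sgn(v) = (-1)^{\sum_j (v_j-\frac12)}. \]
The category $\cC = \Rep W$ has four simple objects $W_i = V_{[i]}$, all self-dual. The compact group $\Spin(2n)$ acts on each $W_i$ by exponentials of zero modes of weight 1 vectors, so all intertwining operators are equivariant. An element acts trivially on $W$ if and only if its image in $SO(2n)$ is $\pm1$.

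Let $G$ be a finite solvable group, and let $\rho: G \to \Spin(2n)$ be a homomorphism. Then $W^G$ is strongly rational \cite{CM16}. If $G$ acts faithfully on $W$, the $g$-twisted $W$-modules for $g \in G$ form a $G$-crossed braided fusion category $\cT(\rho)$. It is the category of all modules over the algebra $W$ in $\Rep W^G$, and taking fixed points identifies its equivariantization $\cT(\rho)^G$ with $\Rep W^G$ \cite[Main Theorem 1]{M21}. For general $\rho$, we define $\cT(\rho)$ by pulling back from the image of $G$ in $\Aut W$, so its degree $g$ part is still the category of $\rho(g)$-twisted modules. Of the two usual conventions, which differ by $g \leftrightarrow g^{-1}$, we take the one in which $e^{2\pi iL_0}$ implements $g$ on a $g$-twisted module.

\begin{prop} \label{prop:split}
There is an equivalence $\cT(\rho) \cong \cC\boxtimes\cP$ of $G$-crossed braided categories, where the action of $G$ on $\cC$ is trivialized by $\rho$, and $\cP$ has exactly one simple object $W_0(g)$ in each degree $g$.
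\end{prop}
\begin{proof}
We use the correspondence between $G$-crossed categories and braided categories containing $\Rep G$ \cite[Section 4.4]{DGNO10}. The grading of $\cT(\rho)$ is faithful and its trivial component $\cC$ is nondegenerate, so $\cT(\rho)^G$ is nondegenerate of dimension $4|G|^2$. Equipping each $W_i$ with the action of $\rho$ gives a fully faithful braided functor $\cC \to \cT(\rho)^G$. By M\"uger's theorem \cite{Mu03}, $\cT(\rho)^G \cong \cC\boxtimes\cD$, where $\cD$ is the centralizer of $\cC$. The category $\cD$ is nondegenerate of dimension $|G|^2$, and contains $\Rep G$. Its de-equivariantization $\cP$ is therefore faithfully graded of dimension $|G|$, so it has one simple object in each degree.
\end{proof}

\begin{defn}
A \textbf{marking} of $\rho$ is a choice of isomorphisms $W_0(g)\boxtimes W_0(h) \to W_0(gh)$. It identifies $\cP$ with $\Vect_G^\alpha$ for a 3-cocycle $\alpha$, which we require to be normalized with values in roots of unity. The class of $\alpha$ in $H^3(G,\bC^\times)$ is the \textbf{anomaly} of $\rho$.
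\end{defn}

Write $W_i(g) = W_i\boxtimes W_0(g)$. Given a marking, the crossed braiding with $W_0(h)$ yields a linear map $W_0(g) \to W_0(hgh^{-1})$ implementing $h$. Tensoring with the action of $\rho(h)$ on $W_i$, we get maps $h: W_i(g) \to W_i(hgh^{-1})$. These compose up to the usual transgression of $\alpha$, which is a product of values of $\alpha^{\pm1}$, each having a conjugate of $g$ as one argument. In particular, $C_G(g)$ acts projectively on $W_i(g)$ with a cocycle that depends only on $\alpha$. For commuting $g$ and $h$, we define
\[ z(g,h) = (\Tr_{W_+(g)} - \Tr_{W_-(g)})\, h\, q^{L_0-n/24}. \]

Markings and the functions $z$ pull back along homomorphisms of groups. Any two markings differ by a 2-cochain $\psi$, and such a change multiplies $z(\phi)$ by $\psi[\phi]$ and changes $\alpha$ by a coboundary. For $n=0$, we adopt the convention that there is a marking with $\alpha = 1$ and $z = 1$, and that the others are obtained from it by this rule.

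\begin{lem} \label{lem:direct-sum}
Markings of $\rho_1$ and $\rho_2$ induce a marking of $\rho_1\oplus\rho_2$, with $\alpha = \alpha_1\alpha_2$ and $z = z_1z_2$.
\end{lem}
\begin{proof}
Let $W^1$, $W^2$, $W$ be the three even parts. We regard $W^1\otimes W^2 \subset W$ as algebras in the module category of $(W^1)^G\otimes(W^2)^G$, which is a Deligne product, and we compute fusion products as relative tensor products \cite{CKM17, M21}. The twisted modules of $W^1\otimes W^2$ for the diagonal action of $G$ form the category $\cC_1\boxtimes\cC_2\boxtimes\Vect_G^{\alpha_1\alpha_2}$. The algebra $W = (W^1_0\otimes W^2_0)\oplus(W^1_f\otimes W^2_f)$, with its $G$-action, lies in the factor $\cC_1\boxtimes\cC_2$. A $g$-twisted $W$-module is a module of degree $g$ over this algebra whose action is invariant under the double braiding, corrected by the action of $g$ on $W$. The corrected double braiding between $\cC_1\boxtimes\cC_2$ and the last factor is trivial, so this condition is ordinary locality in $\cC_1\boxtimes\cC_2$. Thus $\cT(\rho_1\oplus\rho_2) \cong \cC\boxtimes\Vect_G^{\alpha_1\alpha_2}$, and $W_\pm(g)$ is equivariantly the sum of $W^1_\epsilon(g)\otimes W^2_{\epsilon'}(g)$ over signs with $\epsilon\epsilon' = \pm$.
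\end{proof}

Two commuting elements of a simply connected compact group lie in a maximal torus, so the following lemma applies to every commuting pair after conjugation.

\begin{lem} \label{lem:torus}
Suppose $g,h$ commute, with $\rho(g) = e^{2\pi i x_0}$ and $\rho(h) = e^{2\pi i y_0}$ for some $x,y \in \bQ^n$.
\begin{enumerate}
\item $W_i(g) = V_{x+[i]}$.
\item There is a root of unity $\lambda$ such that $h$ acts on all four modules $W_i(g)$ as $\lambda e^{2\pi i y_0}$. If $h=g$ and $y=x$, then $\lambda = e^{-\pi i(x,x)}$.
\item $z(g,h) = \lambda\prod_j\vartheta(x_j,y_j)$, and $|z(g,h)|^2 = \kappa(\Lambda,\bR^{2n})$.
\item If $g$ has order $m$, then the anomaly of $\langle g\rangle$ is $m^2(x,x)/2$, under an identification $H^3(\langle g\rangle,\bC^\times) \cong \bZ/m\bZ$ that depends only on the generator $g$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $G = \langle g,h\rangle$. Then $W^G$ is a lattice vertex algebra, whose modules have self-braiding $e^{\pi i(v,v)}$ and double braiding $e^{2\pi i(v,v')}$ \cite{DL93}. The irreducible $g$-twisted $W$-modules are the $V_{x+[j]}$. The double braiding of $V_{x+[j]}$ with $W_i$, corrected by the action of $\rho(g)$, is $e^{2\pi i([i],[j])}$. This is trivial for all $i$ only when $j=0$, which proves (1).

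By Schur's lemma, $h$ acts on $W_0(g)$ as $\lambda e^{2\pi i y_0}$, and $\lambda$ is a root of unity because this operator has finite order. Intertwining operators are equivariant for $y_0$, so the same $\lambda$ works on $W_i\boxtimes W_0(g)$. The action of $g$ on $W_0(g)$ is given by the self-braiding, so it is $e^{2\pi iL_0} = e^{-\pi i(x,x)}e^{2\pi ix_0}$. This proves (2), and (3) follows by taking traces and using \eqref{eq:kronecker}.

Finally, the $m$th power of the action of $g$ on $W_0(g)$ is $e^{\pi i m(x,x)}$. It is also $\prod_{j=0}^{m-1}\alpha(g,g^j,g)^{\pm1}$, and this product is the standard complete invariant of a class in $H^3(\langle g\rangle,\bC^\times)$.
\end{proof}

\subsection{Orbifolds}

Let $\fg = \mathfrak{su}(5)$, a Euclidean space of dimension 24. The free fermions on $\fg^k$ have an $N=1$ structure whose supercurrent is a multiple of the 3-form $([a,b],c)$ \cite{GO85, KT85}. It is fixed by all automorphisms of the Lie algebra $\fg^k$.

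\begin{defn}
A \textbf{model} consists of a finite solvable group $G$ and marked homomorphisms $\rho_L: G \to \Spin(2n)$ and $\rho_R: G \to \Spin(\fg^k)$, such that $G$ acts on $\fg^k$ by Lie algebra automorphisms, and the two cocycles $\alpha_L,\alpha_R$ are equal. Its \textbf{degree} is $24k-2n$, and its \textbf{genus} is
\[ \frac{1}{|G|}\sum_{gh=hg} Z(g,h), \qquad \text{where } Z(g,h) = z_L(g,h)\overline{z_R(g,h)}. \]
The model is \textbf{faithful} if $n,k>0$ and $G$ acts faithfully on each of the even parts $W_L$ and $W_R$.
\end{defn}

Because $\alpha_L = \alpha_R$, the function $Z(g,h)$ is invariant under simultaneous conjugation. We have four operations on models:
\begin{enumerate}
\item We may pull back along a homomorphism $G' \to G$.
\item We may \textbf{twist} by a 2-cocycle $\psi$, changing one marking so that $Z(\phi)$ is multiplied by $\psi[\phi]$.
\item We may \textbf{tensor} two models with the same group, using Lemma \ref{lem:direct-sum}. This multiplies the functions $Z(g,h)$ and adds degrees.
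\item We may form the \textbf{product} of models with groups $G_1$ and $G_2$, by tensoring their pullbacks to $G_1\times G_2$. This multiplies genera.
\end{enumerate}

\begin{prop} \label{prop:theory}
A faithful model yields a theory of the same degree, whose elliptic genus is the genus of the model.
\end{prop}
\begin{proof}
Let $U = W_L^G$, and let $N$ be the $G$-fixed subalgebra of the free fermions on $\fg^k$, which contains the supercurrent. Every irreducible module of $U$ or $N_{\bar0}$ occurs in some $V_{x+[i]}$, and such a space has a vector of weight zero only if it is the untwisted vacuum module. This gives the positivity condition.

The markings give equivalences $\Rep U \cong \cC_L\boxtimes\cD$ and $\Rep N_{\bar0} \cong \cC_R\boxtimes\cD$, with the same category $\cD = (\Vect_G^\alpha)^G$. The two twists on $\cD$ agree by Lemma \ref{lem:torus}(2), and $N_{\bar1}$ is the object $W_f$ of $\cC_R$. Let
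\[ \cA = \big((W_0\boxtimes W_0)\oplus(W_f\boxtimes W_f)\big)\boxtimes\bigoplus_X X\boxtimes X^*, \]
where $X$ runs over simple objects of $\cD$. The first factor is \'etale because $W_f\boxtimes W_f$ has order 2 and trivial self-braiding. The second is the canonical Lagrangian algebra of $\cD\boxtimes\cD^{\rev}$, which is its own only simple local module \cite{DMNO13}. Hence $\cA$ has four simple local modules of the required form, and $R_\pm$ is obtained by replacing the first factor with the sum of $W_\epsilon\boxtimes W_{\epsilon'}$ over $\epsilon\epsilon' = \pm$.

The objects $X$ are indexed by a conjugacy class $[g]$ and an irreducible projective representation of $C_G(g)$, and $W_\pm\boxtimes X$ is the corresponding multiplicity space in $W_\pm(g)$. Dual modules have equal characters. By orthogonality of projective characters, the elliptic genus is therefore
\[ \sum_{[g]}\frac{1}{|C_G(g)|}\sum_{h\in C_G(g)} z_L(g,h)\overline{z_R(g,h)}, \]
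which is the genus of the model.
\end{proof}

\section{Adding elliptic genera}

\subsection{Triality at the prime 5}

Let $\zeta = e^{2\pi i/5}$, and let $E = \bF_5^2$ with its symplectic form $\langle\,,\rangle$. The algebra of $5\times5$ complex matrices has a unitary basis $\{w_u\}_{u\in E}$ with $w_uw_v = \zeta^{\langle u,v\rangle}w_{u+v}$, and the $w_u$ with $u\neq0$ form a basis of $\fg\otimes\bC$. We let $a \in E$ act by $w_u \mapsto \zeta^{\langle a,u\rangle}w_u$, and $h \in SL_2(\bF_5)$ by $w_u \mapsto w_{hu}$. This embeds $E\rtimes SL_2(\bF_5)$ in $PU(5)$. The fundamental group of $PU(5)$ has odd order, so its adjoint representation lifts to $\Spin(\fg)$.

\begin{defn}
We fix a binary tetrahedral subgroup $2T \subset SL_2(\bF_5)$, of order 24. We write $P = E\rtimes 2T$, and $\sigma: P \to \Spin(\fg)$ for the lifted action.
\end{defn}

\begin{lem} \label{lem:triality}
The group $2T$ acts simply transitively on $E\setminus0$. For any lattice $\Lambda \subset \bC$ and homomorphism $\Lambda \to P$, we have $\kappa(\Lambda,\fg) = 5$ if the image is $E$, and $\kappa(\Lambda,\fg) = 0$ otherwise.
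\end{lem}
\begin{proof}
The stabilizer of a nonzero vector in $SL_2(\bF_5)$ has order 5, which gives the first claim. Thus $P$ is a Frobenius group, and every abelian subgroup lies in $E$ or in a conjugate of $2T$. The group $2T$ fixes $\sum_{u\neq0}w_u$, and the subgroup generated by $a \in E\setminus0$ fixes $w_a$. So $\kappa$ vanishes unless the image is $E$. In that case, each nontrivial character of $\Lambda/5\Lambda$ occurs once, and we apply Lemma \ref{lem:kappa}(2).
\end{proof}

We also use the Frobenius group $P' = (E\oplus E)\rtimes 2T$, which acts on $\fg$ through the quotient $P$ that forgets the second copy of $E$. If $\omega$ is a $2T$-invariant alternating form on $E$ or $E\oplus E$, then $c((a,h),(b,h')) = \frac12\omega(a,hb)$ is an $\bF_5$-valued 2-cocycle on $P$ or $P'$, satisfying $c(a,b)-c(b,a) = \omega(a,b)$. Let $c_*$ be the cocycle on $P$ attached to $\langle\,,\rangle$. Let $c_0$ and $c_1$ be the cocycles on $P'$ attached to the forms whose values on $(a,a'),(b,b')$ are
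\[ \langle a,b'\rangle+\langle a',b\rangle \qquad\text{and}\qquad \langle a',b'\rangle. \]

For an $\bF_5$-valued cocycle $c$ on $P$ or $P'$, let $w(c)$ be the genus of the degree 0 model that has $\sigma$ on both sides with the same marking, twisted by $\zeta^c$.

\begin{lem} \label{lem:switch}
We have $w(c_*) = -1$. For $t \in \bF_5$, we have $w(c_0+tc_1) = 0$ if $t=0$, and $w(c_0+tc_1) = -1$ if $t \neq 0$.
\end{lem}
\begin{proof}
For each $d \in \bF_5^\times$, there are 120 pairs $(a,b)$ with $\langle a,b\rangle = d$. Lemmas \ref{lem:torus}(3) and \ref{lem:triality} give $w(c_*) = \frac{1}{600}\cdot120\cdot5\sum_{d\neq0}\zeta^d = -1$. Similarly,
\[ w(c_0+tc_1) = \frac{5}{625\cdot24}\sum_{\langle a,b\rangle\neq0}\ \sum_{a',b'\in E}\zeta^{\langle a+ta',b'\rangle+\langle a',b\rangle}. \]
The sum over $b'$ is 25 if $a+ta' = 0$, and vanishes otherwise. If $t=0$, no term survives. If $t\neq0$, we get $\frac{1}{120}\sum_{\langle a,b\rangle\neq0}\zeta^{-\langle a,b\rangle/t} = -1$.
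\end{proof}

To change the degree, we need the phases of $z$ as well.

\begin{lem} \label{lem:chiral}
There is a marking of $\sigma$ whose cocycle $\alpha_\sigma$ is inflated from $2T$, such that $z(a,b) = \epsilon\sqrt5\leg{\langle a,b\rangle}$ for all $a,b \in E$, where $\epsilon$ is a fixed sign and $\leg{\cdot}$ is the Legendre symbol. On all other commuting pairs, $z$ vanishes.
\end{lem}
\begin{proof}
The orders of $E$ and $2T$ are coprime, so $H^3(P,\bC^\times) = H^3(2T,\bC^\times)\oplus H^3(E,\bC^\times)^{2T}$. The second summand is $(\Sym^2E^*)^{2T}$, which vanishes because $E$ is absolutely irreducible and symplectic. We may therefore choose a marking with inflated cocycle. The transgression of this cocycle at any $a \in E$ is trivial, so $E$ acts linearly on $W_\pm(a)$, and $z(ha,hb) = z(a,b)$ for $h \in 2T$. By Lemmas \ref{lem:torus}(3) and \ref{lem:triality}, $z$ vanishes on pairs that do not generate $E$. On the other pairs, it is holomorphic of constant modulus, hence constant.

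Fix $a \neq 0$, and write $\sigma(a) = e^{2\pi i x_0}$ in the torus that diagonalizes the $w_u$. Modulo $\bZ$, two coordinates of $x$ are $0$, corresponding to $w_{\pm a}$ and $w_{\pm2a}$, five are $\pm\frac15$, and five are $\pm\frac25$. Thus $x+(\bZ+\frac12)^{12}$ has four shortest vectors, of norm $2\cdot\frac14+5\cdot\frac9{100}+5\cdot\frac1{100} = 1$, and they differ only in those two coordinates. They span the subspace where $L_0 = \frac12 = \frac{n}{24}$, so $z(a,b)$ is the signed trace of $b$ on their span. By Lemma \ref{lem:torus}(2), there is a character $\lambda$ of $E$ such that, with $d = \langle a,b\rangle$,
\[ z(a,b) = \epsilon\lambda(b)(1-\zeta^d)(1-\zeta^{2d}) = \epsilon\lambda(b)\zeta^{-d}\sqrt5\leg{d}. \]
The same lemma shows that $a$ acts on $W_\pm(a)$ as $e^{2\pi i(L_0-3/2)}$, so $\lambda(a) = 1$. Hence $\lambda(b)\zeta^{-d} = \zeta^{td}$ for some $t \in \bF_5$. By transitivity of $2T$, both $\epsilon$ and $t$ are independent of $a$. We finish by changing the marking by $\zeta^{-tc_*}$.
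\end{proof}

\subsection{Wreath products}

Let $Q$ be $P$ or $P'$, let $\Gamma$ be a finite solvable group, and let $I$ be a finite $\Gamma$-set. The group $Q\wr\Gamma = Q^I\rtimes\Gamma$ acts on the Lie algebra $\fg^I$, and this action lifts to $\Spin(\fg^I)$. Indeed, $Q^I$ has a unique lift, since $Q$ has no quotient of order 2. The group $\Gamma$ acts by 24 copies of a permutation representation, so its first two Stiefel--Whitney classes vanish, and any lift of $\Gamma$ normalizes the lift of $Q^I$ by uniqueness. Using one marked lift on both sides, we obtain a model $\mathsf{M}(Q,\Gamma,I)$ of degree 0, with $Z(\phi) = \kappa(\Lambda,\phi^*\fg^I)$.

\begin{lem} \label{lem:wreath}
Let $(c^i)_{i\in I}$ be $\bF_5$-valued 2-cocycles on $Q$ with $c^{\gamma i} = c^i$ for all $\gamma \in \Gamma$, and define a cocycle on $Q\wr\Gamma$ by $c(p\gamma,p'\gamma') = \sum_i c^i(p_i,p'_{\gamma^{-1}i})$. For any homomorphism $\Lambda \to \Gamma$, we have
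\[ \frac{1}{|Q|^{|I|}}\sum_\phi \zeta^{c[\phi]}\kappa(\Lambda,\phi^*\fg^I) = \prod_i w(c^i), \]
where $\phi$ runs over its lifts to $Q\wr\Gamma$, and $i$ runs over representatives of the $\Lambda$-orbits on $I$.
\end{lem}
\begin{proof}
Both sides are products over orbits, so we assume $\Lambda$ is transitive on $I$. Fix $i$, with stabilizer $\Lambda_i$. A lift $\phi$ is the same as a functor from the action groupoid of $\Lambda$ on $I$ to $Q$. Its $i$th coordinate restricts to a homomorphism $\phi_i: \Lambda_i \to Q$, and each homomorphism arises from exactly $|Q|^{|I|-1}$ lifts.

The representation $\phi^*\fg^I$ is induced from $\phi_i^*\fg$, so $\kappa(\Lambda,\phi^*\fg^I) = \kappa(\Lambda_i,\phi_i^*\fg)$ by Lemma \ref{lem:kappa}(1). The summands defining $c$ are the components of a cocycle with values in $\bF_5^I$, whose pullback to $\Lambda$ corresponds to $\phi_i^*c^i$ under Shapiro's isomorphism. Summation of components induces corestriction, so $c[\phi]$ is the value of $\phi_i^*c^i$ on the fundamental class of the covering torus $\bC/\Lambda_i$. The left side is therefore the sum defining $w(c^i)$, with $\Lambda_i$ in place of $\Lambda$. By Lemma \ref{lem:triality}, that sum does not depend on the lattice.
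\end{proof}

Given a surjection $\pi: \Gamma' \to \Gamma$ and a model with group $\Gamma'$, we write $\pi_*Z$ for the function on homomorphisms $\Lambda \to \Gamma$ obtained by summing $Z$ over all lifts to $\Gamma'$ and dividing by $|\ker\pi|$. If we tensor this model with the pullback of a model for $\Gamma$ with function $Z'$, the genus of the result is
\begin{equation} \label{eq:push}
\frac1{|\Gamma|}\sum_{gh=hg} Z'(g,h)\,\pi_*Z(g,h).
\end{equation}

\begin{prop} \label{prop:faithful}
For every model, there is a faithful model with the same degree and genus.
\end{prop}
\begin{proof}
Let $\Gamma$ be the group of the model, and let $I$ be two copies of the regular $\Gamma$-set. Twist $\mathsf{M}(P,\Gamma,I)$ using $c^i = c_*$ for all $i$. The number of $\Lambda$-orbits on $I$ is always even, so $\pi_*Z = 1$ by Lemmas \ref{lem:switch} and \ref{lem:wreath}. By \eqref{eq:push}, tensoring with the pullback of the given model gives a model with the desired degree and genus. It is faithful, because $P\wr\Gamma$ acts faithfully on $\fg^I$, and no automorphism of this Lie algebra is $-1$.
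\end{proof}

\subsection{Finite sets}

We now use the switch of Lemma \ref{lem:switch} to imitate a theory whose vacua form a prescribed $\Gamma$-set.

\begin{prop} \label{prop:sets}
Let $\Gamma$ be a finite solvable group, and let $\Omega$ be a nonempty finite $\Gamma$-set. There are a surjection $\pi: \Gamma' \to \Gamma$ and a model of degree 0 with group $\Gamma'$, such that $\pi_*Z(g,h)$ is the number of points of $\Omega$ fixed by $g$ and $h$.
\end{prop}
\begin{proof}
Let $S = \bF_5^\Omega$, and consider the following affine functions of $s \in S$:
\[ s_\omega-t \quad (\omega\in\Omega,\ t = 2,3,4), \qquad s_\omega+s_{\omega'}-2 \quad (\omega\neq\omega'), \qquad \sum_\omega s_\omega. \]
They are permuted by $\Gamma$, and they are all nonzero at $s$ if and only if $s$ is a standard basis vector. Let $I$ be the disjoint union of two copies of this $\Gamma$-set of functions. For $i \in I$, write $\ell_i$ for the function, and $\lambda_i = \ell_i-\ell_i(0) \in S^*$ for its linear part.

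The group $P'\wr\Gamma$ acts on $S^*$ through $\Gamma$. Let $\Gamma'$ be its extension by $S^*$ defined by the cocycle
\[ e(p\gamma,p'\gamma') = \sum_{i\in I} c_1(p_i,p'_{\gamma^{-1}i})\,\lambda_i. \]
Twist $\mathsf{M}(P',\Gamma,I)$ using $c^i = c_0+\ell_i(0)c_1$, and pull the result back to $\Gamma'$.

We first count the lifts to $\Gamma'$ of a homomorphism $\phi: \Lambda \to P'\wr\Gamma$. There are $|Z^1(\Lambda,S^*)|$ of them if $\phi^*e$ vanishes in $H^2(\Lambda,S^*)$, and none otherwise. The torus has Euler characteristic zero, so $|Z^1|/|S^*| = |H^1|/|H^0| = |H^2|$. By Poincar\'e duality, $H^2(\Lambda,S^*)$ is dual to the fixed subspace $S^\Lambda$. Thus, in either case, the number of lifts divided by $|S^*|$ is
\[ \sum_{s\in S^\Lambda}\zeta^{\langle e,s\rangle[\phi]}. \]

For a fixed $s \in S^\Lambda$, this extra phase changes $c^i$ to $c_0+\ell_i(s)c_1$. We apply Lemma \ref{lem:wreath}, with $\Gamma$ replaced by the image of $\Lambda$, to get
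\[ \pi_*Z = \sum_{s\in S^\Lambda}\prod_i w(c_0+\ell_i(s)c_1), \]
where $i$ runs over representatives of the $\Lambda$-orbits. The factors come in equal pairs. By Lemma \ref{lem:switch}, the product is 1 if $s$ is a standard basis vector, and 0 otherwise.
\end{proof}

\subsection{Addition}

To add models, we first have to place them inside a single model. The group that they generate may be anomalous, so we enlarge it.

\begin{lem} \label{lem:amalgam}
Suppose we are given models with groups $K_1,\ldots,K_r$ and the same $n$ and $k$, whose images generate a finite solvable subgroup of $\Spin(2n)\times\Spin(\fg^k)$. Then there is a model with the same $n$ and $k$, whose group $\Gamma$ contains each $K_j$, and whose function $Z(g,h)$ restricts to the given function on each $K_j$.
\end{lem}
\begin{proof}
Let $F = K_1*\cdots*K_r$ be the free product, and let $G$ be its image in
\[ \Spin(2n)\times\Spin(\fg^k)\times K_1\times\cdots\times K_r. \]
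Then $G$ is finite and solvable. The kernel $F_0$ meets all conjugates of the $K_j$ trivially, so it is free of finite rank by Kurosh's theorem. Let $\beta$ be the ratio of the left and right anomalies of $G$, which is trivial on each $K_j$. For a sufficiently divisible $m$, we may represent $\beta$ by a class in $H^3(G,\mu_m)$ that is trivial in each $H^3(K_j,\mu_m)$. Set
\[ A = F_0/F_0^m[F_0,F_0], \qquad \Gamma = F/F_0^m[F_0,F_0]. \]
Then $\Gamma$ is an extension of $G$ by the finite abelian group $A$.

Since $H^3(F,\mu_m) = \bigoplus_j H^3(K_j,\mu_m)$, the class $\beta$ dies on $F$. The Hochschild--Serre spectral sequence for $F_0 \subset F$ has only two rows, so $\beta$ lies in the image of
\[ d_2: H^1(G,H^1(F_0,\mu_m)) \to H^3(G,\mu_m). \]
The map $H^1(A,\mu_m) \to H^1(F_0,\mu_m)$ is an isomorphism. By naturality, $\beta$ is also in the image of $d_2$ for $A \subset \Gamma$, so it dies on $\Gamma$. We may therefore choose markings that make $\Gamma$ a model.

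On $K_j$, the function $Z(\phi)$ of this model differs from the given one by $\psi_j[\phi]$, for some 2-cocycle $\psi_j$. The projection $\Gamma \to K_j$ is the identity on $K_j$, and is trivial on the other $K_{j'}$. Twisting by the pullbacks of the $\psi_j^{-1}$ along these projections gives the result.
\end{proof}

\begin{thm} \label{thm:addition}
Under the hypotheses of Lemma \ref{lem:amalgam}, there is a theory of degree $24k-2n$ whose elliptic genus is the sum of the genera of the $r$ models.
\end{thm}
\begin{proof}
Take $\Gamma$ and $Z$ from Lemma \ref{lem:amalgam}, and apply Proposition \ref{prop:sets} to $\Omega = \coprod_j\Gamma/K_j$. By \eqref{eq:push} and conjugation invariance, we obtain a model of genus
\[ \frac1{|\Gamma|}\sum_{gh=hg}|\Omega^{\langle g,h\rangle}|\,Z(g,h) = \sum_j\frac1{|K_j|}\sum_{\substack{g,h\in K_j\\ gh=hg}}Z(g,h). \]
Now apply Propositions \ref{prop:faithful} and \ref{prop:theory}.
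\end{proof}

\section{Realizing the permitted forms}

\subsection{Elementary models}

We single out a class of models to which Theorem \ref{thm:addition} always applies. The fermions $e^{\pm e_j} \in V_{\bZ^n}$ form a basis of $\bC^{2n}$. We group them into \textbf{tetrads} $\{e^{\pm e_{2j-1}},e^{\pm e_{2j}}\}$, and we group the tetrads into consecutive \textbf{sextets}, with at most five tetrads left over.

We identify $\fg$ with the span of one sextet as follows. By Lemma \ref{lem:triality}, the basis $\{w_u\}_{u \neq 0}$ is in equivariant bijection with $2T$, and we take as tetrads the left cosets of a subgroup of order 4. The group $2T$ permutes these six tetrads through a subgroup $A_4 \subset S_6$.

\begin{defn}
Let $M_n \subset O(2n)$ be the group of monomial transformations, with nonzero entries in $\mu_{60}$, that permute the tetrads of each sextet by an element of this $A_4$ and preserve each leftover tetrad. A model is \textbf{elementary} if $\rho_L$ acts on $\bR^{2n}$ through $M_n$, and $\rho_R$ factors through the action of $P^k$. We write $\cR_\nu$ for the $\bZ$-span of the genera of elementary models of degree $\nu$.
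\end{defn}

The group $M_n$ is finite and solvable, and $\sigma$ acts through $M_{12}$. A product of elementary models is elementary after reordering tetrads, so $\cR_\nu\cR_{\nu'} \subseteq \cR_{\nu+\nu'}$.

\begin{prop} \label{prop:span}
Every element of $\cR_\nu$ is the elliptic genus of a theory of degree $\nu$.
\end{prop}
\begin{proof}
Write the element as a nonempty sum of genera of elementary models, with signs and repetitions. The model defining $w(c_*)$ is elementary, with $n=12$, $k=1$, and genus $-1$. Taking products with copies of it, we may assume all the models have the same $k>0$ and the same $n>0$. The group $M_n$ contains the reflection exchanging $e^{e_1}$ and $e^{-e_1}$. Conjugating $\rho_L$ by this reflection exchanges $W_+$ and $W_-$, and so negates the genus. We may therefore assume all signs are positive. The images of the groups lie in a common finite solvable group, so Theorem \ref{thm:addition} applies.
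\end{proof}

\subsection{Changing the degree}

The next lemma trades an anomalous symmetry for a power of $\Delta$.

\begin{lem} \label{lem:shift}
Let $k$ be a nonzero integer, let $H \subseteq 2T$, and let $K$ be a finite cyclic group. Suppose $\rho: K\times H \to \Spin(2n)$, with $n \geq 0$, acts through $M_n$, and its anomaly is the inflation of $\alpha_\sigma^k|_H$. Let $Z_K$ be the genus of the model with $\rho_L = \rho|_K$ and no right-moving fermions. Then
\[ \frac{24}{|H|}\cdot5^{\lceil|k|/2\rceil-1}\,Z_K \in \cR_{24k-2n}. \]
\end{lem}
\begin{proof}
We note that $Z_K$ does not depend on the marking, since $H^2(K,\bC^\times) = 0$. Mark $\rho$ so that its cocycle is the inflation of $\alpha_\sigma^k|_H$, and mark $\sigma$ as in Lemma \ref{lem:chiral}. Let $G = K\times(E\rtimes H)$. We put $\rho$ on the left, and add $|k|$ copies of $\sigma$, on the right if $k>0$ and on the left if $k<0$. The two cocycles agree, so this is an elementary model of degree $24k-2n$. We twist it by $\zeta^{c_*}$.

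Only pairs in $K\times E$ contribute, so up to sign the genus is
\[ Z_K\cdot\frac{120}{25|H|}\cdot5^{|k|/2}\sum_{d\neq0}\leg{d}^{|k|}\zeta^d. \]
The last sum is $\sqrt5$ for odd $k$, and $-1$ for even $k$.
\end{proof}

\begin{prop} \label{prop:constants}
For every integer $k$, we have $24/\gcd(k,24) \in \cR_{24k}$.
\end{prop}
\begin{proof}
For $k=0$, this follows from $w(c_*) = -1$. Otherwise, we apply Lemma \ref{lem:shift} with $n=0$ and $K$ trivial. Its hypothesis holds when $|H|$ divides $k$, because $|H|$ annihilates $H^3(H,\bC^\times)$. The case $k=\pm1$ with $H$ trivial gives $24 \in \cR_{\pm24}$, hence $24^{|k|} \in \cR_{24k}$ for all $k \neq 0$. Subgroups of orders $\gcd(k,8)$ and $\gcd(k,3)$ show that $\cR_{24k}$ also contains $24/\gcd(k,8)$ and $24/\gcd(k,3)$, each multiplied by a power of 5. The greatest common divisor of these three integers is $24/\gcd(k,24)$.
\end{proof}

\subsection{The Eisenstein series}

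For $p \in \{2,3\}$, let $n = 2p^2$ and $x = (\frac1p,\ldots,\frac1p) \in \bQ^n$. Then $px \in D_n$ and $(x,x) = 2$. By Lemma \ref{lem:torus}(4), the group $K_p \subset \Spin(2n)$ of order $p$ generated by $e^{2\pi i x_0}$ has trivial anomaly.

\begin{lem} \label{lem:eisenstein}
We have $Z_{K_2} = \gamma_2 \in \cR_{-16}$ and $Z_{K_3} = 2\gamma_3 \in \cR_{-36}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:torus}(1) and (2), taking invariants in each twisted sector gives
\[ \eta^nZ_{K_p} = \sum_{j\in\bZ/p\bZ}\ \sum_{\substack{v\in(\bZ+\frac12)^n\\ (v,x)\in\bZ}}\sgn(v)\,q^{(v+jx,v+jx)/2}. \]
For $p=2$, this is the theta function $E_4$ of the lattice $E_8 = [0]\cup[+]$.

For $p=3$, let $L = \{v\in D_{18} \mid (v,x)\in\bZ\}+\bZ x$. This is an even 3-neighbor of $D_{18}$, so it has the same discriminant form, and the sum is the difference of the theta functions of its cosets corresponding to $[+]$ and $[-]$. By Poisson summation, this difference is a modular form of weight 9 for $SL_2(\bZ)$ with a character, and its exponents lie in $\frac14+\bZ$. The only vectors of norm $\frac12$ in the sum are $\pm(\frac16,\ldots,\frac16)$, and both have positive sign. Hence $\eta^{12}Z_{K_3} = 2+O(q)$ is a holomorphic modular form of weight 6. Its character is trivial on $\tau\mapsto\tau+1$, and so is trivial. Thus it is $2E_6$.
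\end{proof}

\begin{lem} \label{lem:all-anomalies}
Let $p\in\{2,3\}$, and let $H$ be $\bZ/3\bZ$ or the quaternion group $Q_8$. For every class in $H^3(H,\bC^\times)$, the action of $K_p$ extends to an action of $K_p\times H$ through $M_n$ whose anomaly is the inflation of that class.
\end{lem}
\begin{proof}
The roots $e_{2j-1}\pm e_{2j}$ give commuting subgroups $SU(2) \subset \Spin(2n)$, each acting on the span of one tetrad. For $p=2$, all eight commute with the central subgroup $K_2$. For $p=3$, we use the nine roots $e_{2j-1}-e_{2j}$, which are orthogonal to $x$. For $0\leq r\leq7$, we map $SU(2)$ diagonally into $r$ of these subgroups. We embed $H$ in $SU(2)$ by the standard monomial matrices, so that $K_p\times H$ acts through $M_n$.

Let $y$ be the sum of the $r$ chosen roots, so $(y,y) = 2r$. The diagonal subgroup of order $m$ in $SU(2)$ has a generator acting as $e^{2\pi i y_0/m}$, so by Lemma \ref{lem:torus}(4) its anomaly is $r \bmod m$. This gives every class on $\bZ/3\bZ$.

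For $Q_8$, recall that for a finite subgroup $B \subset SU(2)$, the group $H^3(B,\bC^\times) = H^4(B,\bZ)$ is cyclic of order $|B|$, generated by the second Chern class. The generalized quaternion group $Q_{16}$ contains both $Q_8$ and the diagonal $\bZ/8\bZ$. The two restriction maps from $H^3(Q_{16},\bC^\times)$ are surjections $\bZ/16\bZ \to \bZ/8\bZ$, so they have the same kernel. The eight values of $r$ give distinct anomalies on $\bZ/8\bZ$, so they give every class on $Q_8$.

It remains to show that the anomaly of $K_p\times H$ is inflated from $H$. It is trivial on $K_p$, so this is clear when $p \nmid |H|$. The action of $K_2\times Q_8$ extends to the product of $K_2$ with the binary tetrahedral subgroup of $SU(2)$. The latter has abelianization $\bZ/3\bZ$ and no odd integral cohomology, so the K\"unneth formula for $H^4$ of this product has no mixed terms. Finally, $H^3((\bZ/3\bZ)^2,\bC^\times)$ is the space of quadratic forms on $\bF_3^2$, so its elements are determined by their restrictions to cyclic subgroups. Since $(x,y) = 0$ for $p=3$, the element given by $jx+y/3$ has anomaly $9j^2+r \equiv r \bmod 3$, in agreement with the inflated class.
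\end{proof}

\begin{prop} \label{prop:eisenstein}
We have $\gamma_2 \in \cR_\nu$ for all $\nu\equiv8 \bmod 24$, and $2\gamma_3 \in \cR_\nu$ for all $\nu\equiv12 \bmod 24$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:eisenstein}, it suffices to show that $Z_{K_p} \in \cR_{24k-2n}$ for $k\neq0$. We apply Lemma \ref{lem:shift} to the subgroups $Q_8$ and $\bZ/3\bZ$ of $2T$, using the actions supplied by Lemma \ref{lem:all-anomalies}. This shows that $\cR_{24k-2n}$ contains $3\cdot5^eZ_{K_p}$ and $8\cdot5^eZ_{K_p}$ for some $e$. By Proposition \ref{prop:constants} and multiplicativity, it also contains $24Z_{K_p}$. The three coefficients have greatest common divisor 1.
\end{proof}

\begin{thm} \label{thm:main}
Every permitted modular form of weight $\nu/2$ is the Witten genus of a rational $(0,1)$ superconformal field theory of degree $\nu$ with a unique vacuum.
\end{thm}
\begin{proof}
By Theorem \ref{thm:image} and Proposition \ref{prop:span}, it suffices to show that $a_{i,j,k}\gamma_2^i\gamma_3^j$ lies in $\cR_{8i+12j+24k}$. For $i=j=0$, this is Proposition \ref{prop:constants}. Otherwise, it is a nonempty product of copies of $\gamma_2 \in \cR_8$ and at most one copy of $2\gamma_3 \in \cR_{12}$. By Proposition \ref{prop:eisenstein}, we may change the degree of one factor by $24k$.
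\end{proof}

\section{What does this give for familiar functions?}

We begin with the question of Gaiotto and Johnson-Freyd about lattices.

\begin{cor} \label{cor:theta}
Let $L$ be a positive definite even unimodular lattice of rank $r>0$, with theta function $\theta_L$. For every $\nu\equiv r \bmod 24$, there is a theory of degree $\nu$ with elliptic genus $\theta_L/\eta^r$. In particular, $\theta_L$ is the Witten genus of a theory.
\end{cor}
\begin{proof}
The form $\theta_L$ is an integer linear combination of monomials $E_4^i\Delta^k$. When $24 \mid r$, the coefficient of $\Delta^{r/24}$ is divisible by 24, by a theorem of Borcherds \cite[Theorem 12.1]{B95}. Thus $\theta_L\Delta^m$ is permitted for every integer $m$.
\end{proof}

The lattice vertex algebra $V_L$ gives only the degree $\nu=-2r$. Our procedure is systematic, in the sense that it produces a group and a cocycle from the coefficients of $\theta_L$, but it makes no other use of $L$.

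In degree 0, Theorem \ref{thm:image} imposes no condition beyond integrality, so we have:

\begin{cor}
Every polynomial in the modular function $j$ with integer coefficients is the elliptic genus of a theory with $c_L=c_R$.
\end{cor}

\begin{rem}
The chiral algebras of our theories are fixed points of finite groups of unitary automorphisms of free fermions, and all of their irreducible modules occur in twisted fermionic Fock spaces. In particular, these algebras and modules are unitary.
\end{rem}

\section{Open problems}

\begin{enumerate}
\item Is the Witten genus of every theory in the sense of Definition \ref{defn:theory} permitted? This is the other half of the question in our title, and Theorem \ref{thm:main} shows that no stronger restriction can hold.
\item Can the same method reach torsion classes? The first case to try is the mod 2 elliptic genus in degrees 1 and 2 modulo 8. This would require us to keep track of real structures on the Ramond sector in Theorem \ref{thm:addition}.
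\item How small can the central charges be? Our wreath products make them enormous, and it would be interesting to have realistic bounds in terms of the weight, the order of the pole, and the size of the coefficients.
\item Is there a theory as in Corollary \ref{cor:theta} that depends naturally on $L$, so that an extension of $\Aut L$ acts with the expected twined genera? These groups need not be solvable, so the construction would have to be adapted.
\end{enumerate}

\end{document}
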